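# Infinitely many solutions of nearly critical superlinear Dirichlet problems without oddness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\Omega\subset\mathbb R^n$ be a smooth bounded convex domain, with $n$ large. We consider the Dirichlet problem for $-\Delta u=f(x,u)$, where $f$ behaves at infinity like $\lambda_+u_+^p-\lambda_-u_-^p$ with arbitrary $\lambda_\pm>0$, and $p$ is a fixed exponent slightly below $\frac{n+2}{n-2}$. We prove that if the problem has one nondegenerate solution, then it has infinitely many. No symmetry of $\Omega$ or $f$ is assumed, even asymptotically. The solutions are long chains of positive and negative bubbles, and they concentrate along a chord.

## 1. Introduction

Let $\Omega\subset\mathbb R^n$ be a bounded domain with $C^\infty$ boundary, and consider
$$-\Delta u=f(x,u)\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega, \tag{1.1}$$
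with $f$ superlinear and subcritical. When $f$ is odd in $u$, Ambrosetti and Rabinowitz [AR] proved that there are infinitely many solutions. Whether oddness is needed is a classical question, posed by Rabinowitz and by Struwe.

Without oddness, Wang [W] found three nontrivial solutions. In balls, ODE methods give infinitely many radial ones [S2, CK]. For lower order perturbations of an odd nonlinearity there is the theory of Bahri and Berestycki [BB], Struwe [S1], Rabinowitz [R] and Bahri and Lions [BL]. For $f=|u|^{p-1}u+h(x)$ it covers $p<\frac n{n-2}$. Molle and Passaseo [MP] treat cubes by a method which does not deform from a symmetric problem.

A recent preprint of Li and Li [LL] announces a positive answer in the setting of [AR], by a minimax method. We have not verified its argument and we do not use it. The theorem below needs no condition at $u=0$, and it describes the solutions.

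We put $p_*=\frac{n+2}{n-2}$, $p=p_*-\varepsilon$ and $f_\infty(u)=\lambda_+u_+^p-\lambda_-u_-^p$, where $u_\pm=\max\{\pm u,0\}$. Our assumptions are the following.

**(F)** $f\in C^1(\overline\Omega\times\mathbb R)$ and, uniformly in $x$ as $|u|\to\infty$,
$$\partial_uf=f_\infty'(u)+o(|u|^{p-1}),\qquad \nabla_xf=o(|u|^p).$$

**(D)** On some open set of pairs $z=(z^-,z^+)$ of distinct boundary points, the length $L(z)=|z^+-z^-|$ attains its maximum, or its minimum, $L_0$. The set $\mathcal K$ where it is attained is compact, and the open segments $(z^-,z^+)$, $z\in\mathcal K$, lie in $\Omega$.

Every convex domain satisfies (D): take its diameters. So does every domain with disconnected boundary: take the shortest segments joining different components.

A solution $v$ is *nondegenerate* if $-\Delta-\partial_uf(x,v)$ has trivial Dirichlet kernel. Our main result is the following.

**Theorem 1.** *There is $n_0$ with the following property. Let $n\ge n_0$, let $\Omega$ satisfy (D) and let $\lambda_\pm>0$. Then there is $\varepsilon_0=\varepsilon_0(\Omega,\lambda_\pm)>0$ such that, if $0<\varepsilon<\varepsilon_0$, $f$ satisfies (F) and (1.1) has a nondegenerate solution $v$, then (1.1) has infinitely many classical solutions.*

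*More precisely, there are solutions $u_j$ and a chord $S$, orthogonal to $\partial\Omega$ at both ends, such that $u_j\to v$ locally uniformly in $\overline\Omega\setminus S$, while $\sup u_j\to+\infty$ and $\inf u_j\to-\infty$ in every neighborhood of every point of $S$.*

The exponent is fixed along the sequence, and $\varepsilon_0$ does not depend on $f$. The theorem applies with $v=0$ whenever $f(x,0)=\partial_uf(x,0)=0$. For instance, for these $n$ and $p$, the equation
$$-\Delta u=\lambda_+u_+^p-\lambda_-u_-^p+\mu|u|^q$$
has infinitely many Dirichlet solutions in the convex domain $\Omega$, for all $\mu\in\mathbb R$ and $1<q<p$.

We do not settle the question for every superlinear problem. Low dimensions, exponents far from $p_*$ and domains without (D) are not covered, and we have not computed $n_0$.

The proof is a Lyapunov–Schmidt reduction of the kind used in [BLR]. Bartsch, D'Aprile and Pistoia [BDP] aligned a fixed number of alternating bubbles in symmetric domains as $\varepsilon\to0$. Ackermann, Clapp and Pacella [ACP] aligned alternating bumps in expanding tubes, without oddness. The use of the number of bubbles as the large parameter, with weighted sup norms, comes from Wei and Yan [WY]. For chains of spikes along segments see [AMW].

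Here $\varepsilon$ stays fixed while the number of bubbles diverges, so the error per bubble does not tend to zero. We therefore construct a chain, with bubbles of unequal sizes, which is nondegenerate uniformly in its length. Conservation of momentum and of angular momentum then controls its ends.

Section 2 sets up the problem, Section 3 contains the reduction, and Section 4 solves the reduced problem.

## 2. Setting of the problem

Put $k=n-2\ge30$, $s=\frac2{p-1}$ and $a=2s-k$. Thus $a>0$ is comparable to $\varepsilon$.

Replacing $f(x,u)$ by $f(x,v+u)-f(x,v)$ preserves (F). We may therefore assume that $v=0$, that $f(x,0)=0$, and that $-\Delta-q$ is invertible, where $q=\partial_uf(\cdot,0)$. Multiplying $u$ by a nonzero constant, we also assume $\lambda_-=1\le\lambda_+$. We set $\rho=\lambda_+^{-k/2}\in(0,1]$.

### 2.1. The model chain

Fix a unit vector $e$ and signs $\sigma_i=(-1)^{i-1}$, $1\le i\le m$. Let $w_i=\rho$ if $\sigma_i=1$, and $w_i=1$ otherwise. A chain is described by $y=(b,\ell,\xi)$, where
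$$b_1,\dots,b_m\in\mathbb R,\qquad \ell_0,\dots,\ell_m>0,\qquad \xi_1,\dots,\xi_{m-1}\in e^\perp .$$
Its centers are given by $x_1=\ell_0e$ and $x_{i+1}-x_i=\ell_ie+\xi_i$. Let $x_i'$ and $x_i''$ be their reflections in the walls $\{x\cdot e=0\}$ and $\{x\cdot e=\sum\ell_i\}$. The model energy is
$$\mathcal E(y)=-\sum_iw_ib_i-\frac1k\sum_{i<j}\frac{\sigma_i\sigma_je^{k(b_i+b_j)}}{|x_i-x_j|^k}+\frac1{2k}\sum_{i,j}\sigma_i\sigma_je^{k(b_i+b_j)}\Big(\frac1{|x_i-x_j'|^k}+\frac1{|x_i-x_j''|^k}\Big).$$
Let $Y$ be the space of increments with $\sum\ell_i=0$ and $\sum\xi_i=0$. We use the sup norm $\|\cdot\|_\infty$, with the Euclidean norm on each $\xi_i$.

**Proposition 2.** *There is $n_0$ such that, for $n\ge n_0$, every $\rho\in(0,1]$ and infinitely many $m$, there is a chain $\bar y=(\bar b,\bar\ell,0)$ with the following properties. The constant $C$ depends only on $n$, and $A=\nabla^2\mathcal E(\bar y)$.*

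1. *$|\bar b_i|\le C$ and $C^{-1}\le\bar\ell_i\le C$. At $\bar y$ we have $\partial_{b_i}\mathcal E=0$, $\partial_{\ell_i}\mathcal E=-1$ and $\partial_{\xi_i}\mathcal E=0$.*
2. *There is an $A$-orthogonal splitting $Y=Y_+\oplus Y_-$, depending smoothly on $e$, with $\pm A$ positive definite on $Y_\pm$ and $\|y_\pm\|_\infty\le C\|y\|_\infty$.*
3. *For every vector $d$ there is $y'\in Y$ with $\langle Ay',\cdot\rangle=\langle d,\cdot\rangle$ on $Y$ and $\|y'\|_\infty\le C\|d\|_\infty$.*

The proof is given in Section 4.3. Since the interactions decay like $|i-j|^{-k}$, we have, uniformly in $m$ and for $y$ near $\bar y$,
$$\|\nabla\mathcal E(y)-\nabla\mathcal E(\bar y)-A(y-\bar y)\|_\infty\le C\|y-\bar y\|_\infty^2. \tag{2.1}$$

### 2.2. The parameters

Put $\Lambda=\sum\bar\ell_i$, $N=\Lambda/L_0$ and $\Omega_N=N\Omega$. Then $N$ is comparable to $m$. After rescaling, (1.1) becomes
$$-\Delta u=f_N(x,u):=N^{-s-2}f(x/N,N^su)\ \text{ in }\Omega_N,\qquad u=0\ \text{ on }\partial\Omega_N. \tag{2.2}$$

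By Sard's theorem there are arbitrarily small $\beta>0$ such that
$$\mathcal Z=\{z\text{ near }\mathcal K:\ |L(z)-L_0|\le\beta\}$$
is a compact manifold and $dL\ne0$ on $\partial\mathcal Z$. For $z\in\mathcal Z$ let $e=(z^+-z^-)/L(z)$. The chords in $\mathcal K$ are orthogonal to $\partial\Omega$. Hence the angles between $e$ and the normal lines at $z^\pm$ tend to zero with $\beta$.

Our parameter set is
$$\mathcal D=\{(z,y):\ z\in\mathcal Z,\ y\in\bar y+Y,\ \|(y-\bar y)_\pm\|_\infty\le\eta\}.$$
To $(z,y)\in\mathcal D$ we associate the centers
$$x_1=Nz^-+\tfrac{L(z)}{L_0}\ell_0e,\qquad x_{i+1}-x_i=\tfrac{L(z)}{L_0}\ell_ie+\xi_i .$$
Note that $x_m=Nz^+-\frac{L(z)}{L_0}\ell_me$. If $\eta$ and $\beta$ are small, depending on $\Omega$, then
$$|x_i-x_j|\ge c|i-j|,\qquad \operatorname{dist}(x_i,\partial\Omega_N)\ge c\min\{i,m+1-i\}.$$
Fix $r_0>0$ so that the balls $B(x_i,4r_0)$ are disjoint and lie in $\Omega_N$. We write $r_i=|x-x_i|$ and $r=\min_ir_i$.

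From now on, $c$ and $C$ depend only on $n,\Omega,\lambda_\pm$. We use two kinds of small quantities, both uniform on $\mathcal D$:

- $o_N(1)$ tends to zero as $N\to\infty$, with $f,\varepsilon,\beta$ fixed;
- $o(1)$ is as small as we wish if $\varepsilon,\beta$ are small, independently of $f$, and $N$ is then large.

### 2.3. The bubbles

Let $\Gamma=c_n|x|^{-k}$ be the fundamental solution of $-\Delta$. Let $U>0$ be a radial solution of $-\Delta U=U^{p_*}$ in $\mathbb R^n$. Put $m_0=\int U^{p_*}$ and $S_0=\frac1n\int|\nabla U|^2$. By [BE], the finite energy solutions of $-\Delta\phi=p_*U^{p_*-1}\phi$ are the linear combinations of
$$Z_0=\tfrac k2U+\zeta\cdot\nabla U,\qquad Z_\alpha=\partial_\alpha U\quad(1\le\alpha\le n).$$
Put $\Theta_\alpha=\chi Z_\alpha$, where $\chi\in C_c^\infty(B_1)$ is radial, nonnegative and nonzero. The matrix $\int\Theta_\alpha Z_{\alpha'}$ is diagonal and invertible.

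Define $\delta$ and $\omega$ by
$$\omega:=kc_nm_0^2\delta^k=2aS_0 .$$
Then $\delta\to0$ and $\delta^a\to1$ as $\varepsilon\to0$. With $\lambda_i=\lambda_{\sigma_i}$ and $\delta_i=\delta\lambda_i^{1/2}e^{2b_i}$, set
$$R_iu(\zeta)=\sigma_i\lambda_i^{s/2}\delta_i^s\,u(x_i+\delta_i\zeta),\qquad U_i=R_i^{-1}U .$$
We first solve, for $u$ and the numbers $\gamma_{i\alpha}$, the problem
$$-\Delta u=f_N(x,u)+h,\qquad u|_{\partial\Omega_N}=0,\qquad \int(R_iu-U)\Theta_\alpha=0\ \text{ for all }i,\alpha, \tag{2.3}$$
where $h=\sum h_i$ and $h_i=\delta_i^{-2}R_i^{-1}\sum_\alpha\gamma_{i\alpha}\Theta_\alpha$.

## 3. The finite dimensional reduction

Let $G$ and $G_N$ be the Dirichlet Green operators of $-\Delta$ and $-\Delta-N^{-2}q(x/N)$ in $\Omega_N$. Their kernels are bounded by $\Gamma$ and $C_f\Gamma$ respectively. Write
$$f_N=N^{-2}q(x/N)u+f_\infty(u)+g_N(x,u).$$
We use the weights
$$V_i=\frac{\delta^{k/2}}{(\delta+r_i)^k},\quad V=\sum V_i,\quad W=\sum(1+r_i)V_i,\quad \theta_i=\delta^{-\frac k2-2}\Big(1+\frac{r_i}\delta\Big)^{-k-\frac52},$$
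and the norms $\|u\|=\sup|u|/W$ and $\|\gamma\|=\max|\gamma_{i\alpha}|$. We have $W\le CV_i$ on $B(x_i,r_0)$, and $W\le C\delta^{k/2}r^{2-k}$ for $r\ge r_0/4$.

Problem (2.3) is the equation $\mathcal F(u,\gamma)=0$, where
$$\mathcal F(u,\gamma)=\Big(u-G_N\big(f_\infty(u)+g_N(x,u)+h\big),\ \big(\textstyle\int(R_iu-U)\Theta_\alpha\big)_{i,\alpha}\Big).$$
The approximate solution is $\bar u=G(-\Delta\sum U_i)$.

### 3.1. Weighted estimates

**Lemma 3.**

1. *$W^p+\sum|\Delta U_i|\le C\sum\theta_i$.*
2. *If $|g|\le\sum\theta_i$, then $|Gg|\le CV$ and $\|G_Ng-Gg\|=o_N(1)$. If also $g=0$ on all the balls $B(x_i,R\delta_i)$, then $|Gg|\le CR^{-1/2}V$.*
3. *If $\|u\|,\|\phi\|\le C$, then $G_N(\partial_ug_N(x,u)\phi)$ and $G_Ng_N(x,u)$ have norm $o_N(1)$.*

*Proof.* Since $\sum(1+r_i)^{-2}\le C$, Hölder's inequality gives $W^p\le C\sum V_i^p(1+r_i)^{3p-2}$. For $k\ge30$ and small $\varepsilon$ we have $kp-3p+2\ge k+\frac52$. This proves (1), the bound for $\Delta U_i$ being immediate.

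Since $k+\frac52>n$, we have
$$\Gamma*\theta_i\le CV_i,\qquad \Gamma*(\theta_i1_{r_i\ge R\delta_i})\le CR^{-1/2}V_i .$$
Moreover $G_Ng-Gg=G_N(N^{-2}q\,Gg)$. This function is bounded by $C_fN^{-2}\delta^{k/2}\sum(1+r_i)^{2-k}\le C_fW/N$. This proves (2).

For (3), let $E_0(x,t)=\partial_uf(x,t)-q(x)-f_\infty'(t)$, so that $\partial_ug_N=N^{-2}E_0(x/N,N^su)$. The function $E_0$ tends to zero with $t$. It also satisfies $|E_0|\le\kappa|t|^{p-1}+C_\kappa$ for every $\kappa>0$. We use the first fact for $r\ge N^{3/4}$, where $N^sW\to0$, and the second for $r\le N^{3/4}$. We obtain
$$|\partial_ug_N|\,W\le o_N(1)\big(W^p+(1+r)^{-2}W\big).$$
Finally, $(1+r)^{-2}W\le C_\varepsilon\sum(1+r_i)^{-k-1}$ in $\Omega_N$, and $\Gamma*(1+r_i)^{-k-1}\le C(1+r_i)^{1-k}$. This proves the first bound in (3). The second follows because $g_N(x,0)=0$. ∎

### 3.2. The linear operator

**Lemma 4.** *There are $\kappa_0,C_0>0$ such that, for $\varepsilon$ small and $N$ large, there is an invertible operator $\mathcal L$ with $\|\mathcal L^{-1}\|\le C_0$ and*
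$$\|D\mathcal F(u,\gamma)-\mathcal L\|\le\frac1{2C_0}\quad\text{whenever }\|u-\bar u\|\le\kappa_0 .$$

*Proof.* Let $\mathcal V_R=p_*U^{p_*-1}1_{B_R}$. On continuous functions with norm $\sup|\phi|/U$, consider
$$T_R(\phi,\gamma)=\Big(\phi-\Gamma*\big(\mathcal V_R\phi+\textstyle\sum\gamma_\alpha\Theta_\alpha\big),\ \big(\int\phi\Theta_\alpha\big)_\alpha\Big).$$
The operator $T_\infty$ is Fredholm of index zero. It is also injective. Indeed, testing with $Z_\alpha$ gives $\gamma=0$, and then [BE] and the constraints give $\phi=0$. Since $T_R\to T_\infty$ in norm, $T_R^{-1}$ is bounded uniformly for large $R$. Extending the data, we see that the same holds for functions on $\overline{B_R}$.

Put $\mathcal V_{R,i}=\delta_i^{-2}\mathcal V_R((x-x_i)/\delta_i)$ and
$$\mathcal L(\phi,\gamma)=\Big(\phi-G\big(\textstyle\sum\mathcal V_{R,i}\phi+h\big),\ \big(\int R_i\phi\,\Theta_\alpha\big)_{i,\alpha}\Big).$$
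Restricted to the balls $B_i=B(x_i,R\delta_i)$, this is a direct sum of copies of $T_R$ plus a coupling term. The coupling comes from the other balls and from the regular part of $G$. It is bounded by $C\delta^{k/2}(\|\phi\|+\|\gamma\|)$ on $B_i$, so its norm is $O((R\delta)^k)$.

We can therefore solve for $\gamma$ and for $\phi|_{B_i}$. The equation then defines $\phi$ everywhere. By Lemma 3(2), $\|\mathcal L^{-1}\|\le C_0$ with $C_0$ independent of $R$, provided $R\delta$ is small.

For fixed $R$ we have $R_i\bar u=U+o(1)$ on $B_R$. Hence
$$|f_\infty'(u)-\mathcal V_{R,i}|\le(C\kappa_0+o(1))W^{p-1}\quad\text{on }B_i .$$
Outside these balls, $|f'_\infty(u)|\le CW^{p-1}$. By Lemma 3,
$$\|D\mathcal F-\mathcal L\|\le C(\kappa_0+R^{-1/2})+o(1).$$
It remains to choose $\kappa_0$ small and $R$ large. ∎

### 3.3. Solving the auxiliary problem

**Proposition 5.** *For $\varepsilon$ small and $N$ large, problem (2.3) has a unique solution with $\|u-\bar u\|+\|\gamma\|\le\kappa_0$. It is a $C^1$ function of $(x_i,b_i)_i$, and $\|u-\bar u\|+\|\gamma\|=o(1)$. Moreover*
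$$|u|+r|\nabla u|\le C\delta^{k/2}r^{2-k}\qquad\text{for }r_0/2\le r\le C\sqrt N. \tag{3.1}$$

*Proof.* The function $-\Delta\sum U_i-f_\infty(\bar u)$ is $o(1)\theta_i$ on $B_i$, and it is bounded by $C\sum\theta_j$ everywhere. By Lemma 3, the norm of $\mathcal F(\bar u,0)$ is at most $CR^{-1/2}+o(1)$ for every $R$. Hence it is $o(1)$.

By Lemma 4, $\mathrm{id}-\mathcal L^{-1}\mathcal F$ is a contraction of the indicated ball. The implicit function theorem gives the $C^1$ dependence.

In a neighborhood of the region in (3.1), we have $h=0$ and $|f_N(x,u)|\le(C|u|^{p-1}+C_fN^{-2})|u|\le Cr^{-2}|u|$. Interior and boundary estimates at scale $r$ give (3.1). ∎

## 4. The reduced problem

Let $F_N(x,u)=\int_0^uf_N(x,t)\,dt$. For the solution in Proposition 5, define
$$E=\frac1\omega\int_{\Omega_N}\Big(\frac12|\nabla u|^2-F_N(x,u)\Big),\qquad K_i=\partial_{x_i}E,\qquad Q_i=\partial_{b_i}E .$$
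A variation of the parameters gives $\omega\dot E=\int h\dot u$. Differentiating the constraints in (2.3), we obtain
$$\omega K_i=-\int h_i\nabla u,\qquad \omega Q_i=-2\int h_i\big((x-x_i)\cdot\nabla u+su\big). \tag{4.1}$$
Since $R_iu=U+o(1)$ on $B_1$, an integration by parts shows that
$$K_i=0\ \text{ and }\ Q_i=0\quad\Longleftrightarrow\quad h_i=0. \tag{4.2}$$

### 4.1. The gradient of the reduced energy

The stress tensor
$$\mathsf T=\nabla u\otimes\nabla u-\big(\tfrac12|\nabla u|^2-F_N(x,u)\big)I$$
is symmetric and satisfies $\operatorname{div}\mathsf T=-h\nabla u+(\nabla_xF_N)(x,u)$. In the region of (3.1), $|\mathsf T|\le C\omega r^{2-2k}$.

By (F), for every $\kappa>0$,
$$|\nabla_xF_N|\le\kappa N^{-1}|u|^{p+1}+C_\kappa N^{-s-3}|u| .$$
Also $\int W^{p+1}\le C_\varepsilon N$ and $\int_{\Omega_N}W\le CN^4$. Therefore
$$\int_{\Omega_N}|(\nabla_xF_N)(x,u)|=o_N(1). \tag{4.3}$$

Take the origin at $Nz^-$. Let $X:\mathbb R\to e^\perp$ be the piecewise linear function with $X(x_i\cdot e)=x_i^\perp$ which vanishes beyond $x_1$ and $x_m$. Consider the tube
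$$\mathcal T=\{x\in\Omega_N:\ -\sqrt N<x\cdot e<NL(z)+\sqrt N,\ \ |x^\perp-X(x\cdot e)|<\sqrt N\}.$$
Let $H_i$ be the hyperplane orthogonal to $e$ through $\frac12(x_i+x_{i+1})$. These hyperplanes cut $\mathcal T$ into cells $\mathcal T_1,\dots,\mathcal T_m$. With $\nu$ the outer normal, put
$$P_i=-\frac1\omega\int_{H_i\cap\mathcal T}\mathsf Te\quad(1\le i<m),\qquad \mathcal B_i=\frac1{2\omega}\int_{\partial\Omega_N\cap\partial\mathcal T_i}|\nabla u|^2\nu .$$

The integral of $|\mathsf T|$ over the lateral boundary of $\mathcal T$ is $O(N^{2-k/2})$. The divergence theorem, (4.1) and (4.3) give
$$K_i=P_{i-1}-P_i+\mathcal B_i+g_i,\qquad\sum|g_i|=o_N(1), \tag{4.4}$$
where $P_0=P_m=0$.

The tube meets $\partial\Omega_N$ only within $C\sqrt N$ of $Nz^\pm$. There the boundary is a graph over $e^\perp$ with slope $o(1)$. Its part in the cells $\mathcal T_2,\dots,\mathcal T_{m-1}$ is thus at distance at least $1/o(1)$ from the centers. Hence
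$$\sum_{i=2}^{m-1}|\mathcal B_i|=o(1),\qquad |\mathcal B_1|+|\mathcal B_m|\le C. \tag{4.5}$$

**Lemma 6.** *Uniformly in $i$, with the derivatives of $\mathcal E$ evaluated at $y$,*
$$P_i=(\partial_{\ell_i}\mathcal E)e+\partial_{\xi_i}\mathcal E+o(1)\quad(1\le i<m),\qquad Q_i=\partial_{b_i}\mathcal E+o(1),$$
$$\mathcal B_1=(\partial_{\ell_0}\mathcal E)e+o(1),\qquad \mathcal B_m=-(\partial_{\ell_m}\mathcal E)e+o(1).$$
*Consequently, for $\dot y\in Y$,*
$$\partial_yE\cdot\dot y=\langle A(y-\bar y)+d,\dot y\rangle,\qquad\|d\|_\infty\le C\eta^2+o(1). \tag{4.6}$$

*Proof.* Consider any sequence with $\varepsilon,\beta\to0$, with $N$ so large that all the $o_N(1)$ terms are $o(\omega)$, and with any choice of the index $i$. Translate $x_i$ to the origin and pass to a subsequence. The centers and the numbers $b_j$ converge. The domains converge to $\mathbb R^n$ or to a half-space with boundary orthogonal to $e$. Let $G_\infty$ be the Green function of the limit domain.

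The measure $-\delta^{-k/2}\Delta U_j$ converges to a point mass of size $m_j=m_0\sigma_je^{kb_j}$. By Proposition 5 and elliptic estimates,
$$\delta^{-k/2}u\to\Phi=\sum_jm_jG_\infty(\cdot,x_j)$$
locally in $C^1$ away from the centers, up to the boundary. The bound on $\mathsf T$ allows us to pass to the limit in $P_i$, $\mathcal B_1$ and $\mathcal B_m$.

The function $\Phi$ is the Newtonian potential of the charges $m_j$ and of their reflections, if there are any. Its stress tensor is quadratic in the charges. Two charges on the same side of a hyperplane contribute nothing to the flux through it. Two charges on opposite sides contribute their mutual force, that is, the gradient of $-m_jm_l\Gamma(x_j-x_l)$ with respect to the position of the charge on the $e$ side. Summing and dividing by $kc_nm_0^2$ gives the formulas for $P_i$, $\mathcal B_1$ and $\mathcal B_m$.

For $Q_i$ we apply the Pohozaev identity in $B=B(x_i,r_0)$ to (4.1). We may replace $f_N$ by $f_\infty$ at a cost $o_N(1)$. This gives
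$$\frac\omega2Q_i=\int_{\partial B}\big((x-x_i)\cdot\mathsf T\nu+su\,\partial_\nu u\big)-a\int_B\Big(\frac12|\nabla u|^2-\frac{uf_\infty(u)}{p+1}\Big)+o_N(1).$$
The last integral tends to $w_iS_0$. To see this, integrate $|\nabla u|^2$ by parts and use $|u|\le CV_i$ and dominated convergence.

Write $\Phi=m_i\Gamma(\cdot-x_i)+\Phi_i$, with $\Phi_i$ harmonic in $B$. The boundary integral, divided by $\delta^k$, tends to $-\frac k2m_i\Phi_i(x_i)$. By the definition of $\omega$, we obtain $Q_i=\partial_{b_i}\mathcal E+o(1)$.

Finally, insert (4.4) in $\sum K_i\cdot\dot x_i+\sum Q_i\dot b_i$ and sum by parts. The terms $g_i$ and $\mathcal B_2,\dots,\mathcal B_{m-1}$ have partial sums $o(1)$. Also $L(z)/L_0=1+o(1)$. Therefore $\partial_yE\cdot\dot y=\langle\nabla\mathcal E(y)+o(1),\dot y\rangle$, with $o(1)$ in the sup norm. Since $\nabla\mathcal E(\bar y)$ annihilates $Y$, estimate (2.1) gives (4.6). ∎

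We now fix $\eta$ small, and then $\beta$ and $\varepsilon_0$ small. We do this so that, for $\varepsilon<\varepsilon_0$ and $N$ large, the vector $y'$ associated with $d$ by Proposition 2(3) satisfies
$$\|y'_\pm\|_\infty<\eta/2, \tag{4.7}$$
and so that $-2\le P_i\cdot e\le-\frac12$ for $1\le i<m$. From here on $\varepsilon$ and $f$ are fixed, and only $N$ varies.

**Lemma 7.** *At a point of $\mathcal D$ where $\partial_yE=0$, there is $\tau\in[\frac12,2]$ such that*
$$N^{-1}\partial_zE=-\tau\,dL(z)+o_N(1).$$
*Moreover, all the points $x_i/N$ lie within $o_N(1)$ of the chord $[z^-,z^+]$.*

*Proof.* The condition $\partial_yE=0$ means that all $Q_i$ vanish, that $K_i=0$ for $1<i<m$, and that $K_1,K_m\perp e$. By (4.2), $h_i=0$ for $1<i<m$.

Choose $i_1$ of order $\sqrt N$ so that $\mathcal B_i=0$ for $i_1\le i\le m-i_1$. Put $P=P_{i_1}$. By (4.4), $P_i=P+o_N(1)$ in this range. We sum (4.4) over each of the two ends. The normal varies there by $O(N^{-1/2})$, so
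$$K_1=-P+t^-\nu(z^-)+o_N(1),\qquad K_m=P+t^+\nu(z^+)+o_N(1),$$
with bounded $t^\pm$.

A tangent vector $\dot z$ moves $x_1$ and $x_m$ with velocities $N\dot z^-+O(|\dot z|)$ and $N\dot z^++O(|\dot z|)$. Hence
$$N^{-1}\partial_zE\cdot\dot z=P\cdot(\dot z^+-\dot z^-)+o_N(1)|\dot z|. \tag{4.8}$$

It remains to find the direction of $P$. Apply the divergence theorem to $(x-x_{i_1})\wedge\mathsf T$ in the part of $\mathcal T$ between $H_{i_1}$ and $H_i$, where $i_1<i\le m-i_1$. There $h=0$, and $\mathsf T$ is symmetric. The volume term and the lateral term are $N\,o_N(1)$. The first moments of $\mathsf T$ on the two sections, taken about the adjacent centers, are bounded. We obtain
$$(x_i-x_{i_1})\wedge P=N\,o_N(1). \tag{4.9}$$
For $i=m-i_1$ we have $x_i-x_{i_1}=NL(z)e+O(\sqrt N)$. Thus $P=-\tau e+o_N(1)$ with $\tau=-P\cdot e$. Now (4.8) gives the first assertion and (4.9) gives the second. ∎

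### 4.2. Proof of Theorem 1

We claim that $E$ has a critical point in $\mathcal D$ for every large $m$ allowed by Proposition 2. We use Ważewski's principle; see [C]. We treat the case where $L_0$ is a maximum. For a minimum, replace $E$ by $-E$ and exchange $Y_+$ and $Y_-$.

Suppose that there is no critical point. At each point of $\mathcal D$ put $\hat y=y-\bar y+y'$. By (4.6), $\partial_yE\cdot\dot y=\langle A\hat y,\dot y\rangle$ on $Y$. We choose a direction of descent as follows.

*Case $\hat y\ne0$.* Keep $z$ fixed and take $\dot y=-\hat y_++\hat y_-$. Then
$$\dot E=-\langle A\hat y_+,\hat y_+\rangle+\langle A\hat y_-,\hat y_-\rangle<0 .$$
By (4.7), every entry of $(y-\bar y)_+$ of modulus $\eta$ strictly decreases in modulus. Every such entry of $(y-\bar y)_-$ strictly increases in modulus. We extend this direction to a local vector field which keeps $z$ fixed.

*Case $\hat y=0$.* By (4.7), no constraint on $y$ is active. If $z\in\partial\mathcal Z$, take $\dot z=\nabla L$. This points into $\mathcal Z$, and $\dot E<0$ for large $N$ by Lemma 7. If $z\notin\partial\mathcal Z$, take any direction with $\dot E<0$.

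A partition of unity gives a smooth vector field with $\dot E\le-c_N<0$ on $\mathcal D$. Its trajectories cannot leave through $z\in\partial\mathcal Z$ or through $\|(y-\bar y)_+\|_\infty=\eta$. They leave immediately at every point of
$$\mathcal D^-=\{(z,y)\in\mathcal D:\ \|(y-\bar y)_-\|_\infty=\eta\}.$$
Since $E$ is bounded on $\mathcal D$, every trajectory reaches $\mathcal D^-$, and the exit time is continuous. So $\mathcal D^-$ is a deformation retract of $\mathcal D$.

However, $(\mathcal D,\mathcal D^-)$ is homotopy equivalent to the pair formed by the disc and sphere bundles of $Y_-$ over $\mathcal Z$. Its homology with $\mathbb Z_2$ coefficients is nonzero, by the Thom isomorphism. This contradiction proves the claim.

At a critical point, all $Q_i$ vanish, $K_i=0$ for $1<i<m$, and $K_1,K_m\perp e$. The variations of $z$ produce arbitrary components of $\dot x_1$ and $\dot x_m$ in $e^\perp$. Hence $K_1=K_m=0$ as well. By (4.2), $h=0$ and $u$ solves (2.2). By Schauder estimates, $N^su(Nx)$ is a classical solution of (1.1).

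Let $m\to\infty$ along a subsequence on which $z$ converges, and let $S$ be the limit chord. By Lemma 7, $dL=0$ at the limit, so $S$ is orthogonal to $\partial\Omega$ at both ends. The points $x_i/N$ converge to $S$ and become dense in it. At these points the solution has alternating signs and size at least $cN^s$. On compact subsets of $\overline\Omega\setminus S$ it is $O(N^{s+2-k})$, which tends to zero. Undoing the normalizations of Section 2 completes the proof. ∎

### 4.3. Construction of the model chain

We prove Proposition 2. We first solve the limit $k=\infty$ of the equilibrium equations and then perturb. In Steps 1–3 the constants are independent of $k$, $m$ and $\rho$.

**Step 1: the sizes.** We take $M$ *large* bubbles with the following signs.

- If $\rho\le\frac45$, they are all positive, and $M\ge5$ is odd.
- If $\rho>\frac45$, their signs are $++--++\cdots++$.

Two consecutive large bubbles of equal sign are called *partners*. Between any two partners we insert a *small* bubble of the opposite sign. The resulting chain has alternating signs, and every large bubble has a partner.

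In this step the indices refer to large bubbles. Let $w_j$ be the weight of the $j$-th one, and $w_j'$ the weight of the opposite sign. Note that $w_j'\ge\frac45$.

We claim that there are $t_1,\dots,t_M\in[c,C]$, with $\max t_j\le\frac74\min t_j$, such that
$$\mathcal G_j:=t_j(t_{j-1}+t_{j+1})-w_j-w_j'\sum_{i\text{ partner of }j}\frac{t_i}{t_i+t_j}=0, \tag{4.10}$$
where $t_0=t_1$ and $t_{M+1}=t_M$, and such that
$$t_it_j\le w_j'-\tfrac1{100}\quad\text{for all partners }i,j. \tag{4.11}$$
By the Poincaré–Miranda theorem, it suffices to find a box on which the required inequalities hold, with $\mathcal G_j\le0$ on the lower $j$-th face and $\mathcal G_j\ge0$ on the upper one.

*The case $\rho\le\frac45$.* Put $\kappa=\frac{1+\rho}2\in[\frac12,\frac9{10}]$, $t_j=\sqrt\kappa\,\tau_j$ and
$$\varphi(x,x')=\kappa(xx'-1)+\frac{x-x'}{2(x+x')}.$$
Then
$$\mathcal G_j=\varphi(\tau_j,\tau_{j-1})+\varphi(\tau_j,\tau_{j+1})\quad(1<j<M),\qquad \mathcal G_1=\kappa(\tau_1^2-1)+\varphi(\tau_1,\tau_2)+\tfrac12,$$
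and $\mathcal G_M$ has the same form as $\mathcal G_1$. With $\tau_*=\frac12+\frac\kappa3$, we use the box
$$\tau_j\in[1,1.1]\ \ (j\text{ even}),\qquad \tau_j\in[0.9,1]\ \ (j\text{ odd},\ 1<j<M),\qquad\tau_1,\tau_M\in[\tau_*,1].$$
For neighboring indices, $\varphi$ is increasing in its second variable on this box.

The faces $\tau_j=1$ have the right signs because $\varphi(1,1)=0$. We also have $\varphi(0.9,1.1)<0<\varphi(1.1,0.9)$. This leaves the upper faces for $j=2,M-1$ and the lower faces for $j=1,M$. Using $\frac{1.1-\tau_*}{2(1.1+\tau_*)}\ge\frac{9-5\kappa}{57}$, we find
$$\varphi(1.1,\tau_*)+\varphi(1.1,0.9)\ge0.366\kappa^2-0.548\kappa+0.207>0,$$
$$\kappa(\tau_*^2-1)+\varphi(\tau_*,1.1)+\tfrac12\le\tfrac19\kappa^3+0.7\kappa^2-1.112\kappa+0.343<0.$$
The quadratic has negative discriminant. The cubic is convex on $[\frac12,\frac9{10}]$ and negative at both endpoints. On the box, $t_jt_{j+1}\le0.99$ and the ratios $t_i/t_j$ are at most $1.65$.

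*The case $\rho>\frac45$.* Put
$$T_+=\frac{1+2\rho}{\sqrt{6(1+\rho)}},\qquad T_-=\frac{2+\rho}{\sqrt{6(1+\rho)}}.$$
Write $t_j=T_\pm\tau_j$ according to the sign of the bubble, with $\tau_j\in[1-\varsigma,1+\varsigma]$ and $\varsigma=\frac1{25}$. If $i$ is the partner of $j$ and $l$ is its other neighbor, then
$$\mathcal G_j=T_\pm^2(\tau_j\tau_i-1)+w_j'\frac{\tau_j-\tau_i}{2(\tau_j+\tau_i)}+T_+T_-(\tau_j\tau_l-1).$$
This is increasing in $\tau_i$ and $\tau_l$. It is at least $\frac12w_j'\varsigma-\frac32\varsigma^2>0$ on the upper face, and it is negative on the lower face.

For $j=1,M$ the last term is replaced by $T_+^2\tau_j^2-T_+T_-$. This has the right sign on both faces, since $1\le T_-/T_+\le\frac{14}{13}<(1+\varsigma)^2$. Finally, (4.11) follows from $T_+^2\le\frac34$ and $T_-^2\le0.908\rho$, and the ratios $t_i/t_j$ are less than $1.2$. The claim is proved.

**Step 2: the limit equilibrium.** Take $\xi=0$. After collecting equal terms,
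$$\mathcal E=-\sum w_ib_i+\frac1k\sum_l\vartheta_le^{k\psi_l},\qquad\psi_l=b_i+b_j-\log D_l .$$
Here $l$ runs over the interacting pairs, $D_l$ is the distance in the pair, and $\vartheta_l\in\{\pm1,\frac12\}$. We call the following pairs *active*:

- consecutive bubbles, for which $\vartheta_l=1$;
- partners, for which $\vartheta_l=-1$;
- each end bubble with its reflection in the adjacent wall, for which $\vartheta_l=\frac12$.

Define a chain $y^0$ as follows. The size $e^b$ of the $j$-th large bubble is $t_j$. The size of the small bubble between partners $i,j$ is $t_it_j/(t_i+t_j)$. The distance between consecutive bubbles is the product of their sizes. Finally, $\ell_0=t_1^2/2$ and $\ell_m=t_M^2/2$. Consecutive large bubbles are then at distance $t_jt_{j+1}$, and $\psi_l=0$ for every active pair.

For all other pairs, $\psi_l\le-c$. To check this, extend the chain by reflection and consider three cases.

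- Nonconsecutive large bubbles $i<j$ are at distance at least $t_it_{i+1}+t_{j-1}t_j\ge\frac87t_it_j$.
- A small bubble of size $t$ and a nonadjacent large bubble $j$ are at distance at least $tt_i+t_it_j>tt_i+tt_j$. Here $i$ is the neighbor of the small bubble on the side of $j$.
- Two small bubbles of sizes $t,t'$ are at distance more than $2tt'$.

We assign multipliers $\mu_l$ to the active pairs. For adjacent large bubbles of opposite signs, $\mu_l=t_it_j$. At the two ends, $\mu_l=\ell_0$ and $\mu_l=\ell_m$. Between partners there are two links $\ell',\ell''$, with $\ell'+\ell''=t_it_j$. To these two links and to the pair of partners we assign, respectively,
$$\frac{w_j'\ell'}{\ell'+\ell''},\qquad\frac{w_j'\ell''}{\ell'+\ell''},\qquad t_it_j-w_j' .$$
By (4.11), $c\le\mu_l/\vartheta_l\le C$. Direct substitution gives
$$\sum_l\mu_l\partial_{b_i}\psi_l=w_i,\qquad\sum_l\mu_l\partial_{\ell_i}\psi_l=-1. \tag{4.12}$$
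For the large bubbles, the first equation is exactly (4.10).

Let $\Psi=(\nabla\psi_l)_l$ and $H=\sum\mu_l\nabla^2\psi_l$, with $l$ active and derivatives taken in $(b,\ell)$. Then $\langle H\dot y,\dot y\rangle=\sum\mu_l(\dot D_l/D_l)^2$. By Jensen's inequality, the three terms belonging to a pair of partners add up to at least
$$\ell'(\dot\ell'/\ell')^2+\ell''(\dot\ell''/\ell'')^2 .$$
Therefore
$$\langle H\dot y,\dot y\rangle\ge c\sum\dot\ell_i^2. \tag{4.13}$$

On $\ker\Psi$, the three equations belonging to a pair of partners determine the three corresponding $\dot b_i$ from $\dot\ell',\dot\ell''$. Every bubble belongs to such a triple. Hence $H\ge c$ on $\ker\Psi$.

Moreover, $\Psi$ has a bounded right inverse. Keep the large bubbles' sizes fixed. For each pair of partners, solve its three equations using the two links and the size of the small bubble. Solve each remaining equation using its own link.

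It follows that
$$\mathcal M=\begin{pmatrix}H&\Psi^T\\ \Psi&0\end{pmatrix}$$
is invertible in $\ell^2$, uniformly in $m$ and $\rho$.

**Step 3: large finite $k$.** We use Jaffard's theorem [J]. For $\alpha>1$, the matrices on $\mathbb Z$ with entries $O((1+|i-j|)^{-\alpha})$ form a Banach algebra which is inverse closed in the bounded operators on $\ell^2$. In particular, this algebra contains the spectral projections of its self-adjoint elements associated with spectral gaps. Its elements are bounded on $\ell^\infty$. Applying the theorem to block diagonal direct sums makes these bounds uniform over uniformly bounded families with a uniform gap.

Order the variables by their position along the chain. Then $\mathcal M$ is banded, so $\mathcal M^{-1}$ is uniformly bounded on $\ell^\infty$.

Let $\mathcal E^{\rm in}$ be the sum of the inactive terms. In a fixed sup norm neighborhood of $y^0$, their exponents satisfy $\psi_l\le\min\{-c,\,C-\log j_l\}$. Here $j_l$ is the difference of indices in the reflected chain. Hence, as $k\to\infty$, the gradient of $\mathcal E^{\rm in}$ tends to zero in $C^1$ as a map on $\ell^\infty$. Its Hessian, being symmetric, also tends to zero on $\ell^2$.

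The equations in Proposition 2(1) can be written as
$$\sum_l\mu_l\nabla\psi_l+\nabla\mathcal E^{\rm in}=(w,-1),\qquad\psi_l=\frac1k\log\frac{\mu_l}{\vartheta_l}\quad(l\text{ active}).$$
For $k=\infty$ this system is solved by Step 2, and its linearization is $\mathcal M$. The contraction principle gives a solution $(\bar b,\bar\ell,\bar\mu)$ for all $k\ge n_0-2$, with $n_0$ independent of $m$ and $\rho$. As $k\to\infty$, this solution converges uniformly to the one in Step 2. The derivatives in $\xi$ vanish by symmetry. This proves (1).

By the same symmetry, $A=A_\parallel\oplus A_\perp$, where $A_\parallel$ acts on $(b,\ell)$ and $A_\perp$ acts on $\xi$. We have
$$A_\parallel=H+k\Psi^T\operatorname{diag}(\bar\mu)\Psi+\nabla^2\mathcal E^{\rm in},$$
with $H$ and $\Psi$ now evaluated at the new solution. This is the Schur complement of the block $-\operatorname{diag}(1/k\bar\mu)$ in a small perturbation of $\mathcal M$. So $A_\parallel^{-1}$ is uniformly bounded on $\ell^2$.

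The active terms of $\langle A_\perp\dot\xi,\dot\xi\rangle$ are $-\bar\mu_l|\dot x_i-\dot x_j|^2/D_l^2$. The argument for (4.13) gives $A_\perp\le-c$ for large $k$.

**Step 4: the constraints.** Now fix $k$. The entries of $A$ are $O((1+|i-j|)^{-k})$. By Jaffard's theorem, $A^{-1}$ and the positive and negative spectral projections $\Pi_\pm$ of $A_\parallel$ are bounded on $\ell^\infty$, uniformly in $m$.

Let $\mathbf 1$ have all $\ell$-entries equal to $1$ and all $b$-entries equal to $0$. Let $\mathbf D=(\frac12,\bar\ell)$. We differentiate the identity
$$\mathcal E(b+t/2,e^t\ell,0)=\mathcal E(b,\ell,0)-\tfrac t2\sum w_i$$
and use (1). This gives
$$A_\parallel\mathbf D=\mathbf 1,\qquad\langle\mathbf 1,\mathbf D\rangle=\Lambda\ge cm .$$

Define
$$Y_+=\operatorname{ran}\Pi_+\cap\mathbf 1^\perp,\qquad Y_-^\parallel=\{v-\Lambda^{-1}\langle\mathbf 1,v\rangle\mathbf D:\ v\in\operatorname{ran}\Pi_-\}.$$
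These subspaces of $\mathbf 1^\perp$ are $A$-orthogonal. The form $A$ is positive definite on the first. On the second it equals $\langle Av,v\rangle-\Lambda^{-1}\langle\mathbf 1,v\rangle^2$, so it is negative definite.

Every $y\in\mathbf 1^\perp$ decomposes along these subspaces as
$$y=\Pi_+(y+t\mathbf D)+\big(\Pi_-(y+t\mathbf D)-t\mathbf D\big),\qquad t=\frac{\langle\mathbf 1,\Pi_-y\rangle}{\Lambda-\langle\mathbf 1,\Pi_-\mathbf D\rangle}.$$
Since $\langle\mathbf 1,\Pi_-\mathbf D\rangle=\langle A\mathbf D,\Pi_-\mathbf D\rangle\le0$, we have $|t|\le C\|y\|_\infty$. Let $Y_-$ be the sum of $Y_-^\parallel$ and of the whole space $\{\xi:\sum\xi_i=0\}$. This proves (2).

For (3), the $(b,\ell)$-part of $y'$ is $A_\parallel^{-1}d-\Lambda^{-1}\langle\mathbf 1,A_\parallel^{-1}d\rangle\mathbf D$. Its $\xi$-part is $A_\perp^{-1}(d-t)$, where the constant sequence $t$ is chosen to make the sum zero. Since $-C\le A_\perp\le-c$, we have $|t|\le C\|d\|_\infty$. This completes the proof of Proposition 2. ∎
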